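\documentclass[fleqn,usenatbib]{mnras}
\usepackage{newtxtext,newtxmath}
\usepackage[T1]{fontenc}

\newcommand{\Izz}{I_{zz}}
\newcommand{\fdot}{\dot{f}}
\newcommand{\fddot}{\ddot{f}}
\newcommand{\fthree}{f^{(3)}}
\newcommand{\LGW}{L_{\rm GW}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[NS properties with an unknown braking law]{Inferring neutron star properties with continuous gravitational waves when the braking law is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
A continuous gravitational wave and a distance determine the moment of inertia
and ellipticity of a neutron star, provided that the fraction of the spin-down
power carried by the wave is known. Existing methods obtain this fraction by
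assuming that the other torque vanishes or is that of a magnetic dipole,
although young pulsars generally do not brake as dipoles. We develop a framework
in which the other torque is unknown. If it is a power law of any index other
than 5, the third frequency derivative gives the moment of inertia, the
ellipticity and the index in closed form. If it is an arbitrary mixture of power
laws with indices in a band below 5, we find the exact range of properties
allowed by any number of derivatives. For the band from 1 (wind) to 3 (dipole),
two, three and four derivatives confine the gravitational wave fraction to
intervals of worst-case width $1/2$, $1/9$ and $1/50$. For a star that emits half
of its power in gravitational waves, three derivatives and an exact distance
restrict the moment of inertia to 0.90--1.14 times its true value, whereas the
dipole formula can be wrong by an unbounded factor. In the Fisher matrix
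approximation we give an estimator whose worst-case error is within a factor of
six of the smallest possible. The method needs a few years of data for rapidly
braking stars, and low timing noise.
\end{abstract}

\section{Introduction}

Gravitational wave observatories now detect compact binary mergers routinely,
and mergers such as GW170817 \citep{Abbott2017} probe the structure of neutron
stars in their final seconds. A single neutron star can also radiate, if it spins
and is not axisymmetric. The resulting continuous gravitational waves
(``continuous waves'' below) have not been observed so far. They are a major
target of current and planned detectors; see \citet{Riles2023} and
\citet{Owen2025} for reviews.

One reward of a detection would be a moment of inertia that does not depend on an
assumed equation of state. \citet{Sieniawska2022} showed how to obtain it, given
a distance, for a star braked by gravitational waves alone, and
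\citet{Sieniawska2023} studied the measurement of that distance by gravitational
wave parallax. \citet[hereafter L23]{Lu2023} added a magnetic dipole torque and
used the braking index $n$ to divide the power between the two channels. Their
framework, which requires $3<n<5$, has since been applied in a Bayesian analysis
of a synthetic population \citep{Hua2024} and adapted to $r$-modes
\citep{Annamalai2024}.

All of these inferences fix the frequency dependence of the non-gravitational
torque in advance. Most long-term braking indices of young pulsars, however, lie
between 1 and 3 \citep{Espinoza2017}. Particle winds and magnetospheric effects
are among the proposed causes \citep{Michel1969, Melatos1997, Xu2001}. A wrong
choice of index produces an error that no amount of data removes.

Mixed torques have been studied in pulsar timing. \citet{Blandford1988} used the
third frequency derivative as a diagnostic of the braking law.
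\citet{Palomba2000} let the electromagnetic index vary and used pulsar ages to
limit ellipticities. \citet{Alvarez2004} and \citet{Chishtie2018} related the
frequency derivatives to the coefficients of three torques with the fixed indices
1, 3 and 5. Most recently, \citet{Abbassi2026} wrote $n$ as a weighted mean of the
indices 1, 3, 5 and 7, and used it to bracket the $r$-mode share of the torque.

In this paper, we infer the stellar properties without knowing the number, the
strengths or the indices of the other torques. The frequency derivatives turn out
to measure the moments of the distribution of indices, so the classical theory of
moments \citep{Karlin1966, Schmudgen2017} applies. We use it to obtain the exact
set of allowed properties, its worst-case size, and the accuracy attainable in
detector noise. The results of L23 are recovered as a special case that the data
can test.

Section~\ref{sec:background} describes the signal and its measurement errors.
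Section~\ref{sec:framework} derives the inference framework, and
Section~\ref{sec:errors} adds detector noise and shows that the framework is close
to optimal. Section~\ref{sec:results} evaluates the formulae for representative
stars. Section~\ref{sec:assumptions} examines the assumptions, and
Section~\ref{sec:summary} concludes.

\section{Background} \label{sec:background}

This section fixes the signal model (Section~\ref{sec:signal}) and derives the
errors in frequency derivatives of any order (Section~\ref{sec:fisher}).

\subsection{Continuous wave signal model} \label{sec:signal}

Consider a triaxial star at distance $r$, spinning about a principal axis with
moment of inertia $\Izz$ and ellipticity $\epsilon$. It radiates at a frequency
$f$ equal to twice its spin frequency, with strain amplitude and phase
\citep{Jaranowski1998}
\begin{align}
  h_0 &= \frac{4\pi^2 G}{c^4}\frac{\Izz\epsilon f^2}{r} \,, \label{eq:h0} \\
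  \phi(t) &= \phi_0 + 2\pi\sum_{k\ge0}\frac{f^{(k)}\,t^{k+1}}{(k+1)!} \,.
  \label{eq:phase}
\end{align}
Here $f^{(k)}$ is the $k$th time derivative of $f$ at $t=0$, the midpoint of an
observation of length $T$. We take $\fdot<0$ and write $\tau=f/|\fdot|$. For the
sources considered here $T\ll\tau$.

The first and second braking indices are
\begin{equation}
  n=\frac{f\fddot}{\fdot^2} \,, \qquad m=\frac{f^2\fthree}{\fdot^3} \,.
\end{equation}
Since $d/d\ln f=(f/\fdot)\,d/dt$, they satisfy
\begin{equation}
  \frac{d\ln|\fdot|}{d\ln f}=n \,, \qquad \frac{dn}{d\ln f}=m-n(2n-1) \,.
  \label{eq:dn}
\end{equation}

\subsection{Continuous wave parameter estimation} \label{sec:fisher}

We use the Fisher matrix in the phase metric approximation
\citep{Jaranowski1999, Prix2007}, with uninterrupted data, stationary Gaussian
noise and a known sky position. Two signals with a small phase difference
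$\delta\phi$ are then separated by a noise-weighted distance $d$, where
\begin{equation}
  d^2=\frac{\rho^2}{T}\int_{-T/2}^{T/2}\delta\phi(t)^2\,dt \label{eq:dist}
\end{equation}
and $\rho$ is the signal-to-noise ratio. For numerical estimates we follow L23 in
using the orientation average $\rho^2=4T/(25\cD^2)$. The sensitivity depth is
$\cD=\sqrt{S_h}/h_0$, with $S_h$ the noise power spectral density.

Expand the phase in Legendre polynomials, $\phi=\sum_N a_N\cP_N(2t/T)$. This
diagonalises Eq.~\eqref{eq:dist}, so the $a_N$ have independent errors with
standard deviations $\sqrt{2N+1}/\rho$. The coefficient of $t^N$ in $\cP_N(2t/T)$
is $(2N)!/[(N!)^2T^N]$. Comparison with Eq.~\eqref{eq:phase} gives
\begin{align}
  f^{(N-1)} &= \frac{(2N)!}{2\pi N!\,T^N}\,a_N \,, \label{eq:aN} \\
  \sigma\big(f^{(N-1)}\big) &= \frac{(2N)!\sqrt{2N+1}}{2\pi N!\,\rho\,T^N} \,,
  \label{eq:sigf}
\end{align}
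when the terms up to degree $N$ are retained. The next term of the same parity
changes Eq.~\eqref{eq:aN} by a relative amount of order $(T/\tau)^2$. For $N=3$,
Eq.~\eqref{eq:sigf} gives $\sigma(\fddot)^2=157500\,\cD^2/(\pi^2T^7)$, as in L23.

\section{Parameter estimation framework} \label{sec:framework}

This section infers the stellar properties from $h_0$, $r$ and the frequency
derivatives, all taken for now to be exact. We assume that $\Izz$ and $\epsilon$
are constant.

\subsection{Energy balance}

The gravitational wave luminosity \citep{Ostriker1969} can be written in terms of
observables by means of Eq.~\eqref{eq:h0}:
\begin{equation}
  \LGW=\frac{32G}{5c^5}\Izz^2\epsilon^2(\pi f)^6
  =\frac{2\pi^2c^3}{5G}\,r^2h_0^2f^2 \,. \label{eq:LGW}
\end{equation}
Let $L_0$ be the sum of all other losses, so that
\begin{equation}
  \pi^2\Izz f|\fdot|=\LGW+L_0 \,. \label{eq:balance}
\end{equation}
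Let $x=\LGW/(\LGW+L_0)$ be the gravitational wave fraction at $t=0$.
Equations~\eqref{eq:h0}, \eqref{eq:LGW} and~\eqref{eq:balance} give
\begin{equation}
  \Izz=\frac{2c^3r^2h_0^2f}{5G|\fdot|}\,\frac1x \,, \qquad
  \epsilon=\frac{5c|\fdot|}{8\pi^2rh_0f^3}\,x \,, \label{eq:props}
\end{equation}
and $L_0=\LGW(1-x)/x$. The whole problem is therefore to determine $x$.

Put $u=\ln[f(t)/f(0)]$, and let $q(u)$ be $\fdot/f^5$ divided by its value at
$t=0$. Because $\LGW\propto f^6$, Eq.~\eqref{eq:balance} becomes
\begin{equation}
  q(u)=x+(1-x)\,g(u) \,, \label{eq:q}
\end{equation}
where $g$ is $L_0/f^6$ normalised to $g(0)=1$. The function $q$ is observable.
Some restriction on $g$ is unavoidable: for any $x'>0$ below the minimum of $q$
during the observation, the positive function $g=(q-x')/(1-x')$ produces exactly
the same signal.

We define the \emph{braking moments} by $M_j=(-1)^jq^{-1}d^jq/du^j$, evaluated at
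$u=0$. They obey $M_{j+1}=M_1M_j-dM_j/du$, and Eq.~\eqref{eq:dn} gives
\begin{equation}
  M_1=5-n \,, \qquad M_2=m-n^2-9n+25 \,. \label{eq:M12}
\end{equation}
By induction on the recurrence,
\begin{equation}
  M_K=(-1)^K\frac{f^Kf^{(K+1)}}{\fdot^{K+1}}
  +\text{a polynomial in }M_1,\dots,M_{K-1} \,. \label{eq:MK}
\end{equation}
Measuring $K+1$ frequency derivatives is thus equivalent to measuring $\fdot$ and
$M_1,\dots,M_K$.

\subsection{A torque of unknown index} \label{sec:single}

For any smooth $L_0>0$, define its local index $n_0=d\ln(L_0/f)/du$ and the drift
of that index, $\gamma=dn_0/du$. Write $w_0=5-n_0$. Then $g'(0)=-w_0$ and
$g''(0)=w_0^2+\gamma$, so that
\begin{equation}
  M_1=(1-x)\,w_0 \,, \qquad M_2=(1-x)(w_0^2+\gamma) \,. \label{eq:M12gen}
\end{equation}
L23 set $n_0=3$ and solve the first equation, obtaining $x_{\rm dip}=(n-3)/2$. We
instead eliminate $w_0$ between the two, and define
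\begin{equation}
  x_+=1-\frac{M_1^2}{M_2}=\frac{m-2n^2+n}{m-n^2-9n+25} \,. \label{eq:xplus}
\end{equation}
By Eq.~\eqref{eq:M12gen}, the two estimates have the exact errors
\begin{equation}
  x_{\rm dip}-x=(1-x)\,\frac{n_0-3}{2} \,, \qquad
  x_+-x=(1-x)\,\frac{\gamma}{w_0^2+\gamma} \,, \label{eq:bias}
\end{equation}
provided that $M_2\neq0$. The second error vanishes for every power law
($\gamma=0$) with $n_0\ne5$. For such a torque,
\begin{align}
  \Izz&=\frac{2c^3r^2h_0^2f}{5G|\fdot|}\;\frac{m-n^2-9n+25}{m-2n^2+n} \,,
  \label{eq:Izz} \\
  \epsilon&=\frac{5c|\fdot|}{8\pi^2rh_0f^3}\;\frac{m-2n^2+n}{m-n^2-9n+25} \,,
  \label{eq:eps} \\
  n_0&=5-\frac{M_2}{M_1}=\frac{n^2+4n-m}{5-n} \,. \label{eq:n0}
\end{align}
These expressions remain valid when $n\le3$. They reduce to those of L23 when
$n_0=3$, that is, when
\begin{equation}
  m=n^2+7n-15 \,. \label{eq:test}
\end{equation}

\subsection{A mixture of unknown torques} \label{sec:mixture}

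Now let $L_0$ be any sum or integral of terms proportional to $f^{s+1}$, with
constant non-negative coefficients and indices $a\le s\le b$, where $a<b<5$. Our
reference band is $[a,b]=[1,3]$, which runs from a wind to a dipole.

Label each torque by $w=5-s$, and put $w_-=5-b$ and $w_+=5-a$. The shares of the
spin-down power at $t=0$ form a probability measure
\begin{equation}
  \mu=x\,\delta_0+\nu \,,
\end{equation}
where $\delta_w$ is a unit mass at $w$ and $\nu$ is a measure of mass $1-x$ on
$[w_-,w_+]$. Conversely, each such $\mu$ with $x>0$ describes a star with the
observed $f$, $\fdot$, $h_0$ and $r$, whose properties are given by
Eq.~\eqref{eq:props}. Writing $\langle\cdot\rangle$ for the average over $\mu$,
Eq.~\eqref{eq:q} reads $q(u)=\langle e^{-wu}\rangle$. Hence
\begin{equation}
  M_j=\langle w^j\rangle=\int w^j\,d\nu \qquad (j\ge1) \,. \label{eq:moments}
\end{equation}
The data supply the moments $1,\dots,K$ of $\nu$, and we want its zeroth moment.

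With $K=1$, Eq.~\eqref{eq:moments} gives
\begin{equation}
  1-\frac{M_1}{w_-}\le x\le1-\frac{M_1}{w_+} \,. \label{eq:K1}
\end{equation}
This is the counterpart of the brackets of \citet{Abbassi2026}. For the reference
band its lower end is $x_{\rm dip}$, so the moment of inertia of L23 is the largest
one compatible with $n$.

With $K=2$, the Cauchy--Schwarz inequality for $\nu$ gives $M_1^2\le(1-x)M_2$,
that is, $x\le x_+$. Also, $(w-w_-)(w-w_+)$ is non-positive on the band and equals
$w_-w_+$ at $w=0$, so its average is at most $xw_-w_+$. Therefore
\begin{equation}
  x_-\equiv1-\frac{(w_-+w_+)M_1-M_2}{w_-w_+}\le x\le x_+ \,. \label{eq:K2}
\end{equation}
For the reference band this is
\begin{equation}
  \frac{m-n^2-3n+3}{8}\le x\le\frac{m-2n^2+n}{m-n^2-9n+25} \,. \label{eq:K2ref}
\end{equation}
The upper end is attained by a single power law. The lower end, when positive, is
attained by two torques at the edges of the band, which is the three-term model of
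\citet{Alvarez2004}. Equation~\eqref{eq:K2ref} shows that these two models bracket
all the others. If Eq.~\eqref{eq:test} holds, both ends equal $x_{\rm dip}$, so a
dipole torque can be established from the data within this class.

For general $K$ we use the solution of the truncated Hausdorff moment problem
\citep[Theorems~10.1 and~10.2]{Schmudgen2017}. Given numbers $c_0,\dots,c_K$,
define
\begin{align}
  c^-_j&=c_{j+1}-w_-c_j \,, \qquad c^+_j=w_+c_j-c_{j+1} \,, \\
  c^\circ_j&=(w_-+w_+)\,c_{j+1}-c_{j+2}-w_-w_+c_j \,.
\end{align}
The theorems state that the $c_j$ are the moments of a positive measure on
$[w_-,w_+]$ if and only if two Hankel matrices are positive semidefinite. For
$K=2k$ these are $(c_{i+j})_{i,j=0}^{k}$ and $(c^\circ_{i+j})_{i,j=0}^{k-1}$. For
$K=2k+1$ they are $(c^-_{i+j})_{i,j=0}^{k}$ and $(c^+_{i+j})_{i,j=0}^{k}$.

Set $c_0=1-x$ and $c_j=M_j$ for $j\ge1$. The unknown $x$ enters only the top left
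entry of each matrix. For a sequence $e_1,\dots,e_{2k}$, let
\begin{equation}
  \cS_k(e)=\boldsymbol{e}^{\sf T}H^{\dagger}\boldsymbol{e} \,, \quad
  \boldsymbol{e}=(e_1,\dots,e_k)^{\sf T} \,, \quad H=(e_{i+j})_{i,j=1}^{k} \,,
\end{equation}
where $H^\dagger$ is the pseudo-inverse and $\cS_0=0$. By the Schur complement
criterion, $(e_{i+j})_{i,j=0}^k$ is positive semidefinite if and only if $H$ is
positive semidefinite, $\boldsymbol e$ lies in its range, and $e_0\ge\cS_k(e)$. The
first two conditions do not involve $x$, and they hold whenever the data come from
some mixture. The third gives, for $K=2k$,
\begin{equation}
  \cS_k(c)\le1-x\le\frac{(w_-+w_+)M_1-M_2-\cS_{k-1}(c^\circ)}{w_-w_+} \,,
  \label{eq:even}
\end{equation}
and, for $K=2k+1$,
\begin{equation}
  \frac{M_1+\cS_k(c^+)}{w_+}\le1-x\le\frac{M_1-\cS_k(c^-)}{w_-} \,. \label{eq:odd}
\end{equation}
The conditions are necessary and sufficient. Every positive $x$ in these intervals
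therefore belongs to a star that reproduces the data, and no other value does.
Equations~\eqref{eq:K1} and~\eqref{eq:K2} are the first two cases. Through
Eq.~\eqref{eq:props}, the intervals give the exact ranges of $\Izz$ and $\epsilon$.

The perpendicular magnetic moment $m_p$ is less well determined. In the convention
of L23, the dipole luminosity is $\pi^2K_{\rm EM}m_p^2f^4$ with $K_{\rm EM}$ a known
constant. If the dipole carries a share $x_3$ of the power, this luminosity is also
$x_3\LGW/x$. For the reference band $w(4-w)\ge0$ wherever $\mu$ has weight, and
averaging gives $4x_3\le4M_1-M_2$. When $x_->0$, it follows that
\begin{equation}
  m_p^2\le\frac{(4M_1-M_2)\,\LGW}{4\pi^2K_{\rm EM}f^4\,x_-} \,, \label{eq:mp}
\end{equation}
with equality for a wind plus a dipole. The pair $(n,m)$ gives no positive lower
bound unless Eq.~\eqref{eq:test} holds, because the power law of
Eq.~\eqref{eq:n0} then fits the data with no dipole at all.

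\subsection{Worst-case width of the allowed range} \label{sec:width}

We next find how wide these intervals can be. Let $\cT_K$ be the Chebyshev
polynomial of the first kind, and define
\begin{align}
  p_K(w)&=\cT_K\!\left(\frac{w_++w_--2w}{w_+-w_-}\right) \,, \\
  C_K&=p_K(0)=\cT_K\!\left(\frac{10-a-b}{b-a}\right) \,.
\end{align}
Since $|p_K|\le1$ on the band,
\begin{equation}
  |\langle p_K\rangle-C_Kx|\le1-x \,. \label{eq:cheb}
\end{equation}
The average $\langle p_K\rangle$ is fixed by $M_1,\dots,M_K$. Two fractions $x$ and
$x'$ that fit the same moments must therefore satisfy $C_K|x'-x|\le2-x-x'$. For
$K\ge1$ this rearranges to
\begin{equation}
  -\frac{2(1-x)}{C_K-1}\le x'-x\le\frac{2(1-x)}{C_K+1} \,. \label{eq:width}
\end{equation}

These limits cannot be improved. Let $v_0<\dots<v_K$ be the points of the band at
which $p_K(v_i)=(-1)^i$, with $v_0=w_-$ if $K=0$. Lagrange interpolation gives, for
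every polynomial $p$ of degree at most $K$,
\begin{equation}
  p(0)=\sum_{i=0}^K\ell_i\,p(v_i) \,, \qquad
  \ell_i=\prod_{j\ne i}\frac{v_j}{v_j-v_i} \,. \label{eq:lagrange}
\end{equation}
The sign of $\ell_i$ is $(-1)^i$. Taking $p=1$ and $p=p_K$ shows that the $|\ell_i|$
sum to $(C_K+1)/2$ over even $i$ and to $(C_K-1)/2$ over odd $i$. With
$\lambda=2(1-x)/(C_K+1)$, the measures
\begin{equation}
  \begin{aligned}
    \mu_A&=x\,\delta_0+\lambda\sum_{i\ \rm even}|\ell_i|\,\delta_{v_i} \,, \\
    \mu_B&=(x+\lambda)\,\delta_0+\lambda\sum_{i\ \rm odd}|\ell_i|\,\delta_{v_i}
  \end{aligned} \label{eq:pair}
\end{equation}
both have unit mass. By Eq.~\eqref{eq:lagrange} they have the same
$M_1,\dots,M_K$, so they attain the right-hand limit in Eq.~\eqref{eq:width}.
Exchanging their roles attains the left-hand limit whenever it corresponds to
$x'>0$.

The worst-case width over all stars is thus exactly $2/(C_K+1)$. For the reference
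band $C_K=\cT_K(3)=3,17,99,577,\dots$, and the widths are
\begin{equation}
  \tfrac12 \,,\quad \tfrac19 \,,\quad \tfrac1{50} \,,\quad \tfrac1{289} \,,\ \dots
\end{equation}
They decrease geometrically, so the full frequency evolution determines $x$
uniquely for every mixture. In terms of the moment of inertia, any value $\Izz'$
that fits the data satisfies
\begin{equation}
  \frac{(C_K+1)\,x}{(C_K-1)\,x+2}\le\frac{\Izz'}{\Izz}\le
  \frac{(C_K-1)\,x}{(C_K+1)\,x-2} \,, \label{eq:Irange}
\end{equation}
where $x$ and $\Izz$ are the true values. The upper limit is infinite if
$x\le2/(C_K+1)$.

\section{Error analysis} \label{sec:errors}

Section~\ref{sec:framework} treated the frequency derivatives as exact. We now
include detector noise. All statements in this section are made in the
approximation of Section~\ref{sec:fisher}, at leading order in $T/\tau$ for fixed
$K$.

\subsection{Errors in the inferred properties}

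The moments up to $M_K$ are computed from the Legendre coefficients of degree at
most $K+2$. Equations~\eqref{eq:sigf} and~\eqref{eq:MK} show that $M_K$ has a
Gaussian error with standard deviation
\begin{equation}
  \sigma_K=\frac{(2K+4)!\sqrt{2K+5}}{2\pi\,(K+2)!}\,
  \frac{\tau^{K+1}}{\rho fT^{K+2}} \,. \label{eq:sigK}
\end{equation}
The errors in the lower moments, $\fdot$ and $f$ are smaller by at least one power
of $T/\tau$, and can be dropped. In particular,
\begin{equation}
  \sigma_1=\frac{60\sqrt7\,\tau^2}{\pi\rho fT^3} \,, \qquad
  \sigma_2=\frac{2520\,\tau^3}{\pi\rho fT^4} \,. \label{eq:sig12}
\end{equation}

For a single power law, $\partial x_+/\partial M_2=1/w_0^2$. When $\sigma_2\ll M_2$,
Eqs.~\eqref{eq:Izz} and~\eqref{eq:eps} therefore have the relative errors
\begin{align}
  \frac{\sigma(\Izz)^2}{\Izz^2}&=\frac{4\sigma(r)^2}{r^2}
  +\frac{4\sigma(h_0)^2}{h_0^2}+\frac{\sigma_2^2}{x^2w_0^4} \,, \label{eq:errI} \\
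  \frac{\sigma(\epsilon)^2}{\epsilon^2}&=\frac{\sigma(r)^2}{r^2}
  +\frac{\sigma(h_0)^2}{h_0^2}+\frac{\sigma_2^2}{x^2w_0^4} \,. \label{eq:erreps}
\end{align}
The distance and amplitude terms are those of L23. The price of not knowing $n_0$
is the last term, which falls as $T^{-9}$. In the dipole framework it is replaced
by $\sigma_1^2/(n-3)^2$. That term is included in the simulations of L23, but not
in their analytic expressions, which stop at order $T^{-3}$.

For a mixture, note that both $x_-$ and $x_+$ increase with $M_2>0$ at fixed $M_1$.
Evaluating them at the lower and upper ends, respectively, of a confidence interval
for $M_2$ gives an interval for $x$ with at least the same confidence. This may be
intersected with Eq.~\eqref{eq:K1}.

\subsection{Best attainable accuracy} \label{sec:optimal}

Higher moments narrow the allowed range but are noisier. To quantify the trade-off,
let $\cR$ be the smallest worst-case mean absolute error in $x$ that any analysis
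of the data can achieve. The worst case is taken over all mixtures in the band, at
given $f$, $\tau$, $\rho$ and $T$. We bound $\cR$ by comparing a linear estimator
with a hardest pair of stars, a standard strategy in statistics \citep{Donoho1994}.

Consider the estimator $\hat x_K=\langle p_K\rangle/(C_K+1)$, evaluated with the
measured moments. For the reference band, for example,
$\hat x_2=(2m-2n^2-6n+7)/18$. By Eq.~\eqref{eq:cheb}, the bias of $\hat x_K$ is at
most $B_K$ in magnitude, and its standard deviation is $S_K$, where
\begin{equation}
  B_K=\frac1{C_K+1} \,, \qquad S_K=\frac{\Lambda_K\sigma_K}{C_K+1} \,.
\end{equation}
Here $\Lambda_K=2^{2K-1}/(b-a)^K$ is the magnitude of the leading coefficient of
$p_K$ for $K\ge1$, and $S_0=0$. Hence, for every $K$,
\begin{equation}
  \cR\le B_K+\sqrt{2/\pi}\,S_K \,. \label{eq:upper}
\end{equation}

For a lower bound, take $K\ge1$ and form the pair of Eq.~\eqref{eq:pair} at order
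$K-1$. Compare the star $\mu_A$ with the star $(1-\theta)\mu_A+\theta\mu_B$, where
$0<\theta<1$. Their moments agree up to $M_{K-1}$. Their fractions differ by
$\Delta x=\theta\lambda$, which can take any value between 0 and $2(1-x)B_{K-1}$.

For $K\ge2$, the identity
$\cos K\vartheta-\cos(K-2)\vartheta=-2\sin\vartheta\,\sin(K-1)\vartheta$ shows that
$p_K-p_{K-2}$ vanishes at all the points $v_i$ of this pair. The difference
$\Delta M_K$ between the two stars therefore satisfies
\begin{equation}
  \Lambda_K|\Delta M_K|=|\Delta\langle p_K-p_{K-2}\rangle|
  =(C_K-C_{K-2})\,\Delta x \,.
\end{equation}
For $K=1$ the right-hand side is $(C_1-1)\Delta x$. In both cases
$|\Delta M_K|/\sigma_K\le\Delta x/S_K$.

At leading order the two phases differ by a multiple of $t^{K+2}$. Its Legendre
components of lower degree can be cancelled by shifting $\phi_0$, $f$, $\fdot$ and
the lower moments of the second star. The shifts in the moments are of order
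$(T/\tau)^2$. They can be made at fixed $x$ by adjusting the weights at the $K$
points $v_i$, all of which are positive. Only the component along $\cP_{K+2}$
remains, and Eq.~\eqref{eq:dist} gives $d=|\Delta M_K|/\sigma_K\le\Delta x/S_K$.

The probability densities of the data for two signals at distance $d$ in Gaussian
noise have overlap $\int\min(P_1,P_2)=2\Phi(-d/2)$, where $\Phi$ is the standard
normal distribution function. For any outcome, the absolute errors of an estimate
with respect to the two stars sum to at least $\Delta x$. One of the two mean
errors is therefore at least $\Delta x\,\Phi(-d/2)$. Letting $x\to0$ and
$\Delta x\to2\min(B_{K-1},S_K)$ gives
\begin{equation}
  \cR\ge2\Phi(-1)\min(B_{K-1},S_K) \,. \label{eq:lower}
\end{equation}

Let $K_*$ be the smallest $K\ge0$ for which $S_{K+1}>B_K$. It exists because
$\sigma_K$ grows faster than exponentially with $K$. Equation~\eqref{eq:lower} at
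$K=K_*+1$ gives $\cR\ge2\Phi(-1)B_{K_*}$. If $K_*\ge1$, then $S_{K_*}\le B_{K_*-1}$,
and the same equation at $K=K_*$ gives $\cR\ge2\Phi(-1)S_{K_*}$. Together with
Eq.~\eqref{eq:upper},
\begin{equation}
  0.31\max(B_{K_*},S_{K_*})\le\cR\le1.80\max(B_{K_*},S_{K_*}) \,. \label{eq:minimax}
\end{equation}
The worst-case error of $\hat x_{K_*}$ is thus within a factor of six of the best
possible, for every band.

The case $K=2$ shows that the third derivative is necessary. A dipole-braked star
with fraction $x$ and a wind-braked star with fraction $(1+x)/2$ have the same $n$.
Their moments of inertia differ by the factor $(1+x)/(2x)$, and their signals are
separated by $d=4(1-x)/\sigma_2$. No analysis can reliably distinguish them until
$\sigma_2$ falls below about $4(1-x)$.

\section{Results} \label{sec:results}

All numbers in this section are evaluations of the preceding formulae.

\begin{table}
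  \centering
  \caption{Inferred moment of inertia divided by its true value, for exact
  measurements. The first two rows apply the dipole formula to a power law of index
  $n_0$; the dash indicates that $n<3$, so that it has no solution. The last three
  rows give the range of Eq.~\eqref{eq:Irange}, which covers every mixture of
  indices in $[1,3]$.}
  \label{tab:range}
  \begin{tabular}{lccc}
    \hline
     & $x=0.25$ & $x=0.5$ & $x=0.75$ \\
    \hline
    Dipole formula, $n_0=2.5$ & 4.00 & 1.33 & 1.09 \\
    Dipole formula, $n_0=2$ & -- & 2.00 & 1.20 \\
    Eq.~\eqref{eq:Izz}, any $n_0\neq5$ & 1 & 1 & 1 \\
    \hline
    Mixture, $K=1$ & 0.40--$\infty$ & 0.67--$\infty$ & 0.86--1.50 \\
    Mixture, $K=2$ & 0.75--1.60 & 0.90--1.14 & 0.96--1.04 \\
    Mixture, $K=3$ & 0.94--1.07 & 0.98--1.02 & 0.99--1.01 \\
    \hline
  \end{tabular}
\end{table}

Table~\ref{tab:range} compares the systematic errors. By Eq.~\eqref{eq:bias}, the
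dipole formula multiplies the true $\Izz$ by $2x/[2x-(1-x)(3-n_0)]$. For a Crab-like
index $n_0=2.5$ and $x\le0.5$, this bias exceeds the 27 per cent median error that
L23 obtain from a 20 per cent distance uncertainty. For $x\le1/2$, the first braking
index alone guarantees no upper limit on $\Izz$. The second lowers this threshold to
$x=1/9$, and keeps the worst-case error below 15 per cent for $x\ge1/2$.

All of these errors vanish as $x\to1$. The dipole assumption therefore does little
harm for stars with $n\approx5$, such as the loudest stars simulated by
\citet{Hua2024}. It matters when the other torques carry a substantial share of the
power.

\begin{table}
  \centering
  \caption{Observation time in years at which $\sigma_2=0.3$, for
  $\cD=30\,{\rm Hz}^{-1/2}$ and, in brackets, $\cD=5\,{\rm Hz}^{-1/2}$. The columns
  are labelled by $|\fdot|$ in ${\rm Hz\,s^{-1}}$.}
  \label{tab:time}
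  \begin{tabular}{lccc}
    \hline
    $f$ (Hz) & $10^{-8}$ & $10^{-9}$ & $10^{-10}$ \\
    \hline
    100 & 0.8 (0.5) & 3.7 (2.5) & 17 (12) \\
    300 & 1.3 (0.9) & 6.0 (4.0) & 28 (19) \\
    1000 & 2.2 (1.5) & 10 (6.9) & 48 (32) \\
    \hline
  \end{tabular}
\end{table}

The statistical error follows from Eq.~\eqref{eq:sig12}:
\begin{multline}
  \sigma_2=0.21\left(\frac{\cD}{30\,{\rm Hz}^{-1/2}}\right)
  \left(\frac{f}{100\,{\rm Hz}}\right)^{2} \\
  \times\left(\frac{|\fdot|}{10^{-9}\,{\rm Hz\,s^{-1}}}\right)^{-3}
  \left(\frac{T}{4\,{\rm yr}}\right)^{-9/2} \,.
\end{multline}
Table~\ref{tab:time} lists the time needed to reach $\sigma_2=0.3$. For $x=0.5$ and
$n_0=2.5$, this contributes 10 per cent to the error in $\Izz$. With a 20 per cent
distance error, it raises $\sigma(\Izz)/\Izz$ only from 40 to 41 per cent, leaving
aside the amplitude term. The distance is then again the main limitation. For
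$|\fdot|\lesssim10^{-10}\,{\rm Hz\,s^{-1}}$ the required times exceed a decade.
Section~\ref{sec:optimal} shows that a different analysis cannot avoid a wait of
this order.

As an example, take $f=300$\,Hz, $\fdot=-10^{-9}\,{\rm Hz\,s^{-1}}$,
$\Izz=2\times10^{38}\,{\rm kg\,m^2}$, $x=0.5$ and $n_0=2.5$. Then
$\epsilon=7.7\times10^{-6}$, $n=3.75$ and $m=25.94$. At 15\,kpc the amplitude is
$h_0\approx10^{-25}$, so a detector with
$\sqrt{S_h}=5\times10^{-25}\,{\rm Hz}^{-1/2}$ has $\cD\approx5\,{\rm Hz}^{-1/2}$. The
dipole formula gives $x=0.375$, and $n$ alone allows $0.375\le x\le0.688$.
Equation~\eqref{eq:K2ref} narrows this to $0.453\le x\le0.5$. After five years
$\sigma_2\approx0.12$, and the power-law solution gives $x$ with a statistical error
of 4 per cent.

\section{Assumptions} \label{sec:assumptions}

This section describes what happens when the main assumptions fail.

We assume that the torque coefficients are constant. Field evolution and changes of
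obliquity violate this \citep{Blandford1988, Dehman2026}, and the mixture bounds
need not then hold. Equation~\eqref{eq:bias} remains exact, however. For
$L_0=k(t)f^4$, the relations $d/du=-\tau\,d/dt$ and $\dot\tau=n-1$ give
\begin{equation}
  n_0=3-\tau\frac{d\ln k}{dt} \,, \qquad
  \gamma=\tau^2\frac{d^2\ln k}{dt^2}+(n-1)(3-n_0) \,.
\end{equation}
Given a model for $\gamma$, one can solve Eq.~\eqref{eq:M12gen} for $x$. Without
one, the gain may be small. If the index $n_0=2.5$ in the example above were caused
by exponential field growth, $x_+$ would be too large by 0.09, compared with a
deficit of 0.125 for $x_{\rm dip}$.

We assume that the other indices lie in a known band. A wider band costs accuracy:
for $[0,3.5]$, which includes the index 3.15 of PSR~J1640$-$4631
\citep{Archibald2016}, the worst-case widths for $K=1,2,3$ are 0.70, 0.29 and 0.10.
The bound $x\le x_+$, and hence the lower limit on $\Izz$, holds for a positive
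mixture of any indices. If all other indices lie outside $(3,7)$, which permits an
undetected $r$-mode, then $w^2\ge4$ for each and $x\ge1-M_2/4$. A non-gravitational
torque of index exactly 5, such as that of a magnetic quadrupole, cannot be
separated from the gravitational one.

We assume, as do L23, that the mass quadrupole and the moment of inertia are
constant. If the gravitational torque has a known index other than 5, that index
replaces 5 in the definitions of $q$ and $w$. Centrifugal flattening makes the
moment of inertia depend on the spin \citep{Hamil2015}. The factor $\Izz$ in
Eq.~\eqref{eq:balance} then becomes $dJ/d\Omega\propto1+\eta$, where $J$ is the
angular momentum, $\Omega=\pi f$ and $\eta\propto f^2$. The framework applies to
$(1+\eta)\fdot$, which adds $2\eta/(1+\eta)$ to $n$ and $4\eta/(1+\eta)^2$ to
$dn/d\ln f$. To first order this raises $x_+$ by $4\eta(1+xw_0)/w_0^2$. For a star
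of mass $M$ and radius $R$, $\eta$ is of order
$\Omega^2R^3/GM\approx10^{-3}(f/100\,{\rm Hz})^2$. The correction is negligible near
100\,Hz and a few per cent near 300\,Hz. Near 1\,kHz it requires a stellar model, as
it does in the dipole framework.

The most serious practical assumption is that the spin-down is smooth. Second
braking indices have been reported for only a few radio pulsars
\citep[e.g.][]{Livingstone2005}, because timing noise and glitches usually dominate
\citep{Hobbs2010}. Suppose that the phase can be tracked, and that its random part
has root-mean-square value $\delta\phi_{\rm rms}$ after a cubic is subtracted. The
Cauchy--Schwarz inequality gives $|\delta a_4|\le3\,\delta\phi_{\rm rms}$, so the
resulting error in $M_2$ is at most $\rho\sigma_2\,\delta\phi_{\rm rms}$, whatever
the noise spectrum. It is below 0.3 if
\begin{multline}
  \delta\phi_{\rm rms}<0.37\,{\rm rad}\left(\frac{f}{100\,{\rm Hz}}\right)^{-2} \\
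  \times\left(\frac{|\fdot|}{10^{-9}\,{\rm Hz\,s^{-1}}}\right)^{3}
  \left(\frac{T}{10\,{\rm yr}}\right)^{4} \,.
\end{multline}
This allows hundreds of radians for a decade of data at 100\,Hz and
$|\fdot|=10^{-8}\,{\rm Hz\,s^{-1}}$, but only about 3\,mrad for the example of
Section~\ref{sec:results}. Whether continuous wave sources are so quiet is unknown.

Finally, Section~\ref{sec:errors} relies on the Fisher matrix, and hence on a high
signal-to-noise ratio \citep{Vallisneri2008}; Section~\ref{sec:framework} does not.
The fraction $x$ is obtained from the phase alone. A distance is needed only to
convert it to stellar properties, and may come from an electromagnetic counterpart
or, for a nearby star, from the wave itself \citep{Seto2005, Sieniawska2023}.

\section{Summary} \label{sec:summary}

This paper shows that the moment of inertia and ellipticity of a neutron star can be
inferred from a continuous wave and a distance without assuming dipole braking. For
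a power law of unknown index, they follow in closed form from the first two braking
indices [Eqs.~\eqref{eq:Izz}--\eqref{eq:n0}], and the restriction $3<n<5$
disappears. For an arbitrary mixture of power laws in a band, the allowed range is
known exactly at every order [Eqs.~\eqref{eq:even} and~\eqref{eq:odd}]. Its
worst-case width in the gravitational wave fraction is $2/(C_K+1)$. In the Fisher
approximation, the best attainable accuracy is determined to within a factor of six
[Eq.~\eqref{eq:minimax}].

In practice the gain comes from the third frequency derivative. It can be measured
well enough in about one to ten years for quiet stars with
$|\fdot|\gtrsim10^{-9}\,{\rm Hz\,s^{-1}}$, after which the distance again dominates
the error. Future work could test the framework on simulated detector data, and
include timing noise and evolving magnetic fields in a Bayesian analysis.

\section*{Data Availability}

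No data were generated or analysed for this work.

\end{document}
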